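# Rank functions and additive functions: a proof by one octahedron

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conde, Gorsky, Marks and Zvonareva proved that rank functions on a triangulated category $\mathcal C$ correspond to translation-invariant additive functions on $\operatorname{mod}\mathcal C$. We give a short proof. One application of the octahedral axiom yields the equality case of Sylvester's law of nullity, and the theorem follows from this identity and Yoneda's lemma. The same proof gives the group-valued version. A variant extends the theorem to all pre-$n$-angulated categories with $n$ odd.

## 1. Introduction

Let $\mathcal C$ be a skeletally small triangulated category with translation $\Sigma$. A *rank function* [CL] assigns a real number $\rho(f)$ to each morphism $f$, subject to the following axioms.

- **(M1)** $\rho(f)\ge 0$.
- **(M2)** $\rho(f\oplus g)=\rho(f)+\rho(g)$.
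- **(M3)** $\rho(f)+\rho(g)=\rho(1_Y)$ for every triangle $X\xrightarrow{f}Y\xrightarrow{g}Z\to\Sigma X$.
- **(M4)** $\rho(\Sigma f)=\rho(f)$.

As in [CGMZ], (M2) includes the convention that isomorphic morphisms have equal rank. We write $|X|=\rho(1_X)$.

Put $h_X=\operatorname{Hom}_{\mathcal C}(-,X)$. For $f\colon X\to Y$, we write
$$\operatorname{Ker}f\subseteq h_X,\qquad \operatorname{Im}f\subseteq h_Y$$
for the kernel and image of the induced map $h_X\to h_Y$. The abelian category $\operatorname{mod}\mathcal C$ consists of the finitely presented functors, that is, the cokernels of such maps. Exactness in it is tested objectwise. The translation acts by $\Sigma^*F=F\circ\Sigma^{-1}$, so that $\Sigma^*\operatorname{Im}f\cong\operatorname{Im}\Sigma f$.

An *additive function* assigns a real number $\alpha(F)\geq0$ to each object of $\operatorname{mod}\mathcal C$ and is additive on short exact sequences. It is *$\Sigma$-invariant* if $\alpha(\Sigma^*F)=\alpha(F)$ for all $F$.

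**Theorem 1** ([CGMZ, Theorem A = Theorem 3.11]). *The formula*
$$\rho(f)=\alpha(\operatorname{Im}f)$$
*defines a bijection between $\Sigma$-invariant additive functions $\alpha$ on $\operatorname{mod}\mathcal C$ and rank functions $\rho$ on $\mathcal C$. The inverse is given by $\alpha(F)=\rho(f)$ for any $f$ with $F\cong\operatorname{Im}f$.*

### Previous work

The difficulty is to show that the inverse formula is well defined and additive. The proof in [CGMZ] treats these two points separately.

- Well-definedness rests on Krause's Schanuel lemma for triangles [K, Lemma A.1].
- Additivity uses the Frobenius structure of $\operatorname{mod}\mathcal C$, the projective and injective horseshoe lemmas, the triangulated $3\times3$ lemma, and three applications of the abelian $3\times3$ lemma to a $3\times5$ diagram.

Krause [K] had earlier proved an analogous correspondence for cohomological functions, using the Schanuel lemma and resolutions. Nkansah [N] proved the analogue of Theorem 1 for a class of $n$-angulated categories with $n$ odd. These are the categories $\operatorname{proj}A$, for suitable finite-dimensional algebras $A$, with the Amiot–Lin structure. I know of no proof of Theorem 1 in full generality other than the original one.

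### What is new

We derive both well-definedness and additivity from a single identity:
$$\rho(f)+\rho(g)=|Y|+\rho(gf)\qquad\text{for }X\xrightarrow{f}Y\xrightarrow{g}Z\text{ with }\operatorname{Ker}g\subseteq\operatorname{Im}f.$$
None of the tools in the list above is needed. **Section 2 contains the complete proof of Theorem 1.** It assumes only Yoneda's lemma, the axioms of a triangulated category, and two elementary consequences of those axioms: triangles induce exact sequences of representable functors, and a triangle with a zero map splits.

For vector spaces, the identity is the equality case of Sylvester's law of nullity. Formula (1) below is due to Chuang and Lazarev [CL, §2], as is the idea of combining it with the octahedral axiom to study ranks of composites. Our contribution is the reduction of Theorem 1 to this identity.

The remaining sections are supplements.

- Section 3 recovers the group-valued version of Theorem 1 and the decomposition theorem of [CGMZ].
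- Section 4 proves Theorem 1 for every skeletally small pre-$n$-angulated category with $n$ odd. This removes the restriction to Amiot–Lin categories in [N].
- Section 5 shows that without (M4) the inverse formula remains well defined, but need not be additive.

The further applications in [CGMZ], to localisations and endofinite objects, are not reproved here.

## 2. Proof of Theorem 1

### Images and kernels

A triangle $X\xrightarrow{f}Y\xrightarrow{g}Z\to\Sigma X$ gives
$$\operatorname{Im}f=\operatorname{Ker}g,\qquad h_Y/\operatorname{Im}f\cong\operatorname{Im}g.$$
Every morphism occurs as the first map of a triangle, and also as the second map of a triangle. This has two consequences.

**(a)** Up to isomorphism, the objects of $\operatorname{mod}\mathcal C$ are exactly the functors $\operatorname{Im}f$. In particular, each embeds in a representable functor.

**(b)** For a subfunctor of $h_Y$, the following are equivalent: it is finitely presented; it has the form $\operatorname{Im}f$; it has the form $\operatorname{Ker}g$.

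For (b), note that a finitely presented subfunctor $A\subseteq h_Y$ is a quotient of some $h_X$. By Yoneda's lemma, the composite $h_X\twoheadrightarrow A\subseteq h_Y$ is induced by a morphism $f$, and then $A=\operatorname{Im}f$.

### Sylvester's equality

Let $\rho$ be a rank function. Complete $f$ to a triangle $X\xrightarrow{f}Y\xrightarrow{i}C_f\xrightarrow{p}\Sigma X$. By (M3) and rotation,
$$\rho(f)+\rho(i)=|Y|,\qquad \rho(i)+\rho(p)=|C_f|,\qquad \rho(p)+\rho(\Sigma f)=|\Sigma X|.$$
Taking the alternating sum and using (M4) gives
$$2\rho(f)=|X|+|Y|-|C_f|.\tag{1}$$
In particular, a zero morphism $X\to Y$ has rank zero, since its cone is $Y\oplus\Sigma X$.

**Lemma 2.** *If $X\xrightarrow{f}Y\xrightarrow{g}Z$ satisfies $\operatorname{Ker}g\subseteq\operatorname{Im}f$, then*
$$\rho(f)+\rho(g)=|Y|+\rho(gf).\tag{2}$$

*Proof.* The octahedral axiom gives a triangle
$$C_f\longrightarrow C_{gf}\longrightarrow C_g\xrightarrow{\ \Sigma(ik)\ }\Sigma C_f,$$
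where $k\colon\Sigma^{-1}C_g\to Y$ and $i\colon Y\to C_f$ come from the triangles on $g$ and $f$. Since $gk=0$, the hypothesis says that $k$ factors through $f$. Hence $ik=0$, the triangle splits, and $|C_{gf}|=|C_f|+|C_g|$. By (1),
$$2\rho(f)+2\rho(g)=|X|+2|Y|+|Z|-|C_{gf}|=2|Y|+2\rho(gf).\qquad\square$$

If $\operatorname{Im}f=\operatorname{Ker}g$, then $gf=0$. So Lemma 2 contains rank–nullity for all exact pairs:
$$\rho(f)+\rho(g)=|Y|\qquad\text{whenever }\operatorname{Im}f=\operatorname{Ker}g\subseteq h_Y.\tag{3}$$

### The correspondence

Given a rank function $\rho$, put $\alpha(F)=\rho(f)$ for $F\cong\operatorname{Im}f$. Such an $f$ exists by (a).

*The function $\alpha$ is well defined.* Suppose that $f\colon X\to Y$ and $f'\colon X'\to Y'$ have isomorphic images. By Yoneda's lemma, the composite
$$h_X\twoheadrightarrow\operatorname{Im}f\cong\operatorname{Im}f'\subseteq h_{Y'}$$
is induced by some $u\colon X\to Y'$. Then $\operatorname{Ker}u=\operatorname{Ker}f$ and $\operatorname{Im}u=\operatorname{Im}f'$. By (b), write $\operatorname{Ker}u=\operatorname{Im}a$ and $\operatorname{Im}u=\operatorname{Ker}b$. Now (3) gives
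$$\rho(f)=|X|-\rho(a)=\rho(u)=|Y'|-\rho(b)=\rho(f').$$

*The function $\alpha$ is additive.* By (a), every short exact sequence in $\operatorname{mod}\mathcal C$ is isomorphic to one of the form
$$0\to A\to B\to B/A\to0,\qquad A\subseteq B\subseteq h_Y.$$
By (b), write $B=\operatorname{Im}f$ and $A=\operatorname{Im}e=\operatorname{Ker}g$. Then $g$ induces an isomorphism $B/A\cong\operatorname{Im}(gf)$. By (2) and (3),
$$\alpha(B/A)=\rho(gf)=\rho(f)-\bigl(|Y|-\rho(g)\bigr)=\rho(f)-\rho(e)=\alpha(B)-\alpha(A).$$

The function $\alpha$ is non-negative by (M1) and $\Sigma$-invariant by (M4).

*The converse.* Given a $\Sigma$-invariant additive function $\alpha$, put $\rho(f)=\alpha(\operatorname{Im}f)$. Axioms (M1) and (M4) are immediate. Axiom (M2) follows from $\operatorname{Im}(f\oplus g)\cong\operatorname{Im}f\oplus\operatorname{Im}g$. Axiom (M3) follows from the exact sequence $0\to\operatorname{Im}f\to h_Y\to\operatorname{Im}g\to0$. The two constructions are mutually inverse by (a). This proves Theorem 1. $\square$

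## 3. Group-valued functions and decomposition

### Group-valued functions

Appendix B of [CGMZ] extends Theorem 1 as follows. The values lie in a module $V$ over a ring $R$, equipped with a translation-invariant partial order. One fixes $q\in R$ such that $1+q$ acts injectively on $V$. The invariance conditions become
$$\rho(\Sigma f)=q\rho(f),\qquad \alpha(\Sigma^*F)=q\alpha(F).$$

Our proof covers this case. Formula (1) becomes
$$(1+q)\rho(f)=q|X|+|Y|-|C_f|,$$
so zero morphisms still have rank zero. The last line of the proof of Lemma 2 becomes
$$(1+q)\bigl(\rho(f)+\rho(g)\bigr)=q|X|+(1+q)|Y|+|Z|-|C_{gf}|=(1+q)\bigl(|Y|+\rho(gf)\bigr).$$
Cancel $1+q$. The rest of the proof is unchanged.

### Integral rank functions

A rank function is *integral* if its values are integers. It is *irreducible* if it is integral, non-zero, and not a sum of two non-zero integral rank functions. A sum of rank functions is *locally finite* if only finitely many terms are non-zero on each morphism.

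**Corollary 3** ([CGMZ, Theorem B]). *Every integral rank function is uniquely a locally finite sum of irreducible rank functions.*

In [CGMZ] this is deduced from a theorem of Crawley-Boevey [CB]. For completeness, we run the underlying Jordan–Hölder argument (see [H, §8]) directly on $\Sigma$-orbits. We use one standard fact [W, Theorem II.6.4]: for a Serre subcategory $\mathcal S$ of a skeletally small abelian category $\mathcal A$, the sequence
$$K_0(\mathcal S)\to K_0(\mathcal A)\to K_0(\mathcal A/\mathcal S)\to0$$
is exact. Thus additive functions on $\mathcal A/\mathcal S$ are the same as additive functions on $\mathcal A$ that vanish on $\mathcal S$.

*Proof.* The bijection of Theorem 1 preserves integrality and locally finite sums. So we may work with an integral $\Sigma$-invariant additive function $\alpha$.

Let $\mathcal S$ be the Serre subcategory on which $\alpha$ vanishes, and put $\mathcal L=(\operatorname{mod}\mathcal C)/\mathcal S$. The functor $\Sigma^*$ induces an autoequivalence of $\mathcal L$. Since $\alpha\ge1$ on non-zero objects of $\mathcal L$, every object of $\mathcal L$ has finite length.

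For each $\Sigma^*$-orbit $o$ of isomorphism classes of simple objects of $\mathcal L$, choose a representative $S_o$. Let $\mu_o(F)$ count the composition factors of $F$ that lie in $o$. This is an integral $\Sigma$-invariant additive function. By the Jordan–Hölder theorem, every integral $\Sigma$-invariant additive function $\beta$ vanishing on $\mathcal S$ is a locally finite sum
$$\beta=\sum_o\beta(S_o)\,\mu_o.$$
Evaluation at the $S_o$ shows that the coefficients are unique.

By non-negativity, any summand of a function vanishing on $\mathcal S$ also vanishes on $\mathcal S$. Hence the $\mu_o$ are exactly the irreducible invariant functions vanishing on $\mathcal S$, and no others can occur in a decomposition of $\alpha$. Taking $\beta=\alpha$ gives existence and uniqueness. $\square$

## 4. Without the octahedral axiom

Let $n\ge3$. A *pre-$n$-angulated category* [GKO] is an additive category with an automorphism $\Sigma$ and a class of *$n$-angles*
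$$A_0\xrightarrow{a_0}A_1\xrightarrow{a_1}\cdots\longrightarrow A_{n-1}\xrightarrow{a_{n-1}}\Sigma A_0$$
satisfying the analogues of (TR1)–(TR3). We use the following properties.

- Every morphism begins an $n$-angle, and $X\xrightarrow{1}X\to0\to\cdots\to\Sigma X$ is an $n$-angle.
- The class of $n$-angles is closed under rotation in both directions, with the appropriate sign.
- A commutative square between the first maps of two $n$-angles extends to a morphism of $n$-angles.
- Setting $A_{i+n}=\Sigma A_i$ and $a_{i+n}=\Sigma a_i$ unrolls an $n$-angle into a complex that is *exact*, meaning that $\operatorname{Im}a_{i-1}=\operatorname{Ker}a_i$ for all $i$ [GKO, Proposition 2.5(a)].

In particular, $\mathcal C$ has weak kernels, so $\operatorname{mod}\mathcal C$ is abelian. Define rank functions by (M1)–(M4), imposing (M3) on the first two maps of every $n$-angle.

**Theorem 4.** *Theorem 1 and Corollary 3 hold for every skeletally small pre-$n$-angulated category with $n$ odd.*

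This is more general than Theorem 1 even for $n=3$, since there are pretriangulated categories that fail the octahedral axiom [CILLSZ].

*Proof.* Facts (a) and (b) hold as before. Apart from these, the construction of the correspondence used only (2) and (3). It therefore suffices to prove these two identities.

*Proof of (3).* Suppose that $\operatorname{Im}f=\operatorname{Ker}g$, where $f\colon X\to Y$. Choose an $n$-angle beginning $K\xrightarrow{k}Y\xrightarrow{g}Z$. Then $\operatorname{Im}f=\operatorname{Im}k$, so $f$ and $k$ factor through each other. Column operations give isomorphisms
$$(f\ \ 0)\cong(f\ \ k)\cong(0\ \ k)$$
of morphisms $X\oplus K\to Y$. Morphisms with target $0$ have rank zero, by (M3) for trivial $n$-angles. Thus (M2) gives $\rho(f)=\rho(k)$, and (M3) gives (3).

*An Euler formula.* Let $(E_i,e_i)$ be any exact complex with $e_n\cong\Sigma e_0$. Take the alternating sum of (3) at $E_1,\dots,E_n$. Since $n$ is odd, we obtain
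$$2\rho(e_0)=|E_1|-|E_2|+\cdots+|E_n|.\tag{4}$$

*Proof of (2).* Suppose that $\operatorname{Ker}g\subseteq\operatorname{Im}f$. Choose unrolled $n$-angles $(A_i,a_i)$ with $a_1=g$ and $(B_i,b_i)$ with $b_0=f$. Thus $A_1=B_1=Y$.

By hypothesis, $a_0=f\varphi_0$ for some $\varphi_0$. Extend $(\varphi_0,1_Y)$ to a morphism of $n$-angles, and unroll it to a chain map $\varphi\colon A\to B$. Its mapping cone is
$$M_i=A_{i+1}\oplus B_i,\qquad m_i=\begin{pmatrix}-a_{i+1}&0\\ \varphi_{i+1}&b_i\end{pmatrix}.$$
This complex is exact, being the cone of a map between exact complexes, and $m_n\cong\Sigma m_0$. We do not need it to be an $n$-angle.

Applying (4) to $(M_i)$, $(A_{i+1})$ and $(B_i)$ gives $\rho(m_0)=\rho(g)+\rho(f)$. On the other hand,
$$\begin{pmatrix}1&g\\0&1\end{pmatrix}\underbrace{\begin{pmatrix}-g&0\\1&f\end{pmatrix}}_{m_0}\begin{pmatrix}1&-f\\0&1\end{pmatrix}=\begin{pmatrix}0&gf\\1&0\end{pmatrix}.$$
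Hence $m_0\cong1_Y\oplus gf$, so $\rho(m_0)=|Y|+\rho(gf)$. This proves (2). $\square$

## 5. The role of translation invariance

Let $\mathcal C$ be triangulated again, and suppose that $\rho$ satisfies only (M1)–(M3). In [CGMZ, §3.3] the possibility is raised that two morphisms with isomorphic images might then have different ranks. It is excluded there for Krull–Schmidt categories.

**Proposition 5.** *If $\rho$ satisfies (M1)–(M3), then $\rho(f)$ depends only on the isomorphism class of $\operatorname{Im}f$. The resulting function on $\operatorname{mod}\mathcal C$ need not be additive.*

*Proof.* The proof of (3) in Section 4 does not use (M4), and the well-definedness argument in Section 2 uses only (3). This proves the first assertion.

For the second, let $\mathcal C$ be the bounded derived category of finite-dimensional representations of the quiver $1\to2\leftarrow3$ over a field. Then $\operatorname{mod}\mathcal C$ is a Frobenius abelian category in which every object has finite length (see [K′]). In such a category, the syzygy $\Omega$ permutes the isomorphism classes of indecomposable non-projective objects.

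Let $X\xrightarrow{f}Y\xrightarrow{g}Z$ be the inclusions of the indecomposable representations with dimension vectors $(0,1,0)$, $(1,1,0)$ and $(1,1,1)$. Writing $S_j$ for the simple representations, we have
$$C_f=S_1,\qquad C_g=S_3,\qquad C_{gf}=S_1\oplus S_3.$$
Since $\operatorname{Ext}^1(S_3,S_1)=0$, the composite $\Sigma^{-1}C_g\to Y\to C_f$ vanishes. Thus $\operatorname{Ker}g\subseteq\operatorname{Im}f$, and every additive function $\alpha$ satisfies
$$\alpha(\operatorname{Im}f)+\alpha(\operatorname{Im}g)=\alpha(h_Y)+\alpha(\operatorname{Im}gf).\tag{5}$$

Unroll the triangle on $u_0=gf$ into a complex with maps $u_i$, and put $F_i=\operatorname{Im}u_i$. The terms of this complex are the shifts of $X$, $Z$ and $S_1\oplus S_3$. No two of them share a non-zero summand. Hence the source and target of $u_i$ represent the projective cover and injective envelope of $F_i$, and $F_{i-1}=\Omega F_i$.

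The functor $F_0$ is a non-zero proper quotient of the indecomposable projective $h_X$. So all the $F_i$ are indecomposable and non-projective. They are pairwise non-isomorphic, because their projective covers are.

Let $m_i(F)$ be the multiplicity of $F_i$ as a direct summand of $F$, and put
$$\varepsilon(F)=\sum_{i\in\mathbb Z}(-1)^i m_i(F),\qquad \alpha(F)=\operatorname{length}(F)+\varepsilon(F)\ge0.$$
If $0\to F\to P\to G\to0$ is exact with $P$ projective, then $F$ is the direct sum of $\Omega G$ and a projective object. Hence $\varepsilon(F)+\varepsilon(G)=0=\varepsilon(P)$. It follows that $\rho(v)=\alpha(\operatorname{Im}v)$ satisfies (M1)–(M3).

Finally, $\operatorname{Im}f$ is indecomposable with injective envelope $h_Y$, and $\operatorname{Im}g$ is indecomposable with projective cover $h_Y$. Neither is isomorphic to any $F_i$. Thus $\varepsilon$ vanishes on $\operatorname{Im}f$, $\operatorname{Im}g$ and $h_Y$, whereas $\varepsilon(\operatorname{Im}gf)=1$. So $\alpha$ violates (5) and is not additive. $\square$

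## References

[CB] W. Crawley-Boevey, *Additive functions on locally finitely presented Grothendieck categories*, Comm. Algebra 22 (1994), 1629–1639.

[CGMZ] T. Conde, M. Gorsky, F. Marks, A. Zvonareva, *A functorial approach to rank functions on triangulated categories*, J. reine angew. Math. (2024); arXiv:2209.00898.

[CILLSZ] X.-W. Chen, S. O. Ivanov, J. Liu, X.-S. Lu, V. Sosnilo, C. Zhang, *Pretriangulated categories failing (TR4)*, arXiv:2608.09777.

[CL] J. Chuang, A. Lazarev, *Rank functions on triangulated categories*, J. reine angew. Math. 781 (2021), 127–164.

[GKO] C. Geiss, B. Keller, S. Oppermann, *$n$-angulated categories*, J. reine angew. Math. 675 (2013), 101–120.

[H] I. Herzog, *The Ziegler spectrum of a locally coherent Grothendieck category*, Proc. London Math. Soc. 74 (1997), 503–558.

[K] H. Krause, *Cohomological length functions*, Nagoya Math. J. 223 (2016), 136–161.

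[K′] H. Krause, *Report on locally finite triangulated categories*, J. K-Theory 9 (2012), 421–458.

[N] D. Nkansah, *Rank functions on $(d+2)$-angulated categories: a functorial approach*, arXiv:2405.19042.

[W] C. Weibel, *The K-book*, Graduate Studies in Mathematics 145, American Mathematical Society, 2013.
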